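\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\De}{\underline{D}}
\newcommand{\Fe}{\underline{F}}
\newcommand{\G}{\mathfrak}
\newcommand{\GD}{\underline{\mathfrak{D}}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Der}{Der}

\newcounter{num}[section]
\renewcommand{\thenum}{(\thesection.\arabic{num})}
\newcommand{\num}{\medskip\refstepcounter{num}\noindent{\sc\thenum}\ }
\newenvironment{statement}[1]{\medskip\refstepcounter{num}\noindent
{\sc\thenum\ #1.}\ \it}{\vspace{1ex}\par}
\newenvironment{remark}{\medskip\refstepcounter{num}\noindent
{\sc\thenum\ Remark.}\ }{\vspace{1ex}\par}
\newenvironment{proof}{\noindent{\sc Proof.}\ }{\hfill Q.E.D.\vspace{1ex}\par}

\begin{document}

\title{A Short Proof of the Generation Theorem\\
for Hasse--Schmidt Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
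We give a short proof of the theorem of Fern\'andez-Lebr\'on and
Narv\'aez-Macarro which writes every Hasse--Schmidt derivation in terms
of finitely many whose first components generate all derivations. It
uses only the Leibniz rule and the product of power series in one
variable. The same argument covers Hasse--Schmidt derivations with
values in another algebra.\medskip

\noindent Keywords: Hasse--Schmidt derivation, Leibniz rule,
Coefficient field.\\
MSC 2020: 13N15, 13H05.
\end{abstract}

\section*{Introduction}

Let $A$ be a commutative algebra over a ring $k$, and let
$\De^1,\dots,\De^n$ be Hasse--Schmidt derivations whose components of
degree 1 generate the $A$-module $\Der_k(A)$. Fern\'andez-Lebr\'on and
Narv\'aez-Macarro proved that every Hasse--Schmidt derivation $\GD$ of
the same length is given by an explicit non-linear formula in the
$\De^d$, with coefficients $C_{ld}\in A$ which are unique when the
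generators form a basis (\cite{FN}, Th.~2.8). Their proof rests on a long
rearrangement of multiple sums, which shows that a certain error term is
a derivation.

Narv\'aez-Macarro later generalized the theorem to several variables and
gave a conceptual proof by means of substitution maps (\cite{N18}, \S 6).
This is the closest earlier work and the simplest earlier proof known to
us. It goes by induction on the length.\footnote{The outline of this
induction is given from memory. No proof below depends on it.} A
substitution map is lifted from length $m-1$ to length $m$, giving an
approximation $\Fe$ to $\GD$. The error is measured by
$\GD\circ\Fe^{-1}$ in the group of Hasse--Schmidt derivations. It is then
absorbed by a lemma which factors the action of a substitution map, in
that group, into the actions of its top degree part and of its lower
degree part. Infinite length is reached by a projective limit.

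In this paper we compare $\GD$ with its approximation by subtracting
their Leibniz rules. This makes the group law, the inverses and the
factorization lemma unnecessary. We do not need multivariate series or a
theory of substitution maps and their truncations either, and none of the
rearrangements of \cite{FN} takes their place. The length, finite or
infinite, stays fixed, and a single linear equation yields both existence
and uniqueness. Since no group is involved, the proof also applies to
Hasse--Schmidt derivations from $A$ to an $A$-algebra $B$.

The ingredients we keep are known, and our contribution is to show that
they suffice. Solving degree by degree is the plan of \cite{FN}. Reading
the formula as a substitution of series is the idea of \cite{N18}.
Proposition \ref{prop} below is a special case of Prop.~10 of that paper,
and an instance of it is already used in \cite{N09}, proof of (1.1.3).
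Finally, it is classical that two liftings of a homomorphism across an
ideal of square zero differ by a derivation (cf.\ \cite{Mat}, \S 25, and
\cite{Hee} for an early description of higher derivations by sequences of
derivations). We prove all that we use of these facts.
\medskip

The paper is arranged as follows.
\medskip

Section 1 fixes the notations.
\medskip

Section 2 contains the proof of the theorem, which relies on no outside
result.
\medskip

In section 3 we recover from it the description of coefficient fields
given in \cite{FN}.

\section{Definitions and notations}

Rings are commutative and unitary, $k$ is any ring and $A$ is any
$k$-algebra. We fix a length $m$, which is a positive integer or
$\infty$. When $m=\infty$, a condition such as $i\leq m$ puts no
restriction on the integer $i$. We write $A_m=A[t]/(t^{m+1})$ for finite
$m$, and $A_\infty=A[[t]]$.

\num {\it Hasse--Schmidt derivations} (cf.\ \cite{HS} and \cite{Mat},
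\S 27).
\medskip

The set $\HS_k(A;m)$ consists of the sequences
$\De=(D_i)_{0\leq i\leq m}$ of $k$-linear maps $A\to A$ such that
$D_0=1_A$ and
\begin{equation}\label{leibniz}
D_i(ab)=\sum_{r+s=i}D_r(a)D_s(b)\qquad (a,b\in A,\ i\leq m).
\end{equation}
These Leibniz rules say exactly that the map
$a\mapsto\sum_i D_i(a)t^i$ from $A$ to $A_m$ is multiplicative.

\num {\it Multi-indices.}
\medskip

For $\mu\in\N^n$ and $c_1,\dots,c_n\in A_m$, put
$|\mu|=\mu_1+\cdots+\mu_n$ and $c^\mu=c_1^{\mu_1}\cdots c_n^{\mu_n}$. We
write $\lambda\succeq\mu$ if $\lambda_d\geq\mu_d$ for all $d$, with
$\lambda_d=0$ whenever $\mu_d=0$.

Given $\De^1,\dots,\De^n\in\HS_k(A;m)$ and $|\mu|\leq m$, put
$D_\mu=D^1_{\mu_1}\circ\cdots\circ D^n_{\mu_n}$. Using (\ref{leibniz})
for each of the $n$ factors in turn, we get
\begin{equation}\label{multi}
D_\mu(ab)=\sum_{\rho+\sigma=\mu}D_\rho(a)D_\sigma(b).
\end{equation}

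\section{The generation theorem}

Fix $\De^1,\dots,\De^n\in\HS_k(A;m)$. To a family $C=(C_{ld})$ of
elements of $A$, with $1\leq l\leq m$ and $1\leq d\leq n$, we attach the
$k$-linear maps $F^C_0=1_A$ and
\begin{equation}\label{formula}
F^C_i=\sum_{r=1}^{i}\
\sum_{\substack{|\lambda|=i,\ |\mu|=r\\ \lambda\succeq\mu}}
\Biggl(\,\prod_{d=1}^n\
\sum_{\substack{l_1+\cdots+l_{\mu_d}=\lambda_d\\ l_q\geq 1}}\
\prod_{q=1}^{\mu_d}C_{l_qd}\Biggr)D_\mu\qquad(1\leq i\leq m),
\end{equation}
the innermost sum being $1$ when $\mu_d=\lambda_d=0$. This is the right
hand side of equation (1) in \cite{FN}.

\begin{statement}{Proposition}\label{prop}
For every family $C$, the sequence $\Fe^C=(F^C_i)$ belongs to
$\HS_k(A;m)$.
\end{statement}

\begin{proof}
Put $c_d=\sum_l C_{ld}t^l\in tA_m$. The innermost sum in (\ref{formula})
is the coefficient of $t^{\lambda_d}$ in $c_d^{\mu_d}$, and the product
of these coefficients is zero unless $\lambda\succeq\mu$. So $F^C_i(a)$
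is the coefficient of $t^i$ in $\sum_{|\mu|\leq m}c^\mu D_\mu(a)$. This
sum makes sense because $t^{|\mu|}$ divides $c^\mu$; in particular
$c^\mu=0$ if $|\mu|>m$. By (\ref{multi}) it is multiplicative in $a$:
$$
\sum_\mu c^\mu D_\mu(ab)
=\sum_\mu\sum_{\rho+\sigma=\mu}c^\rho D_\rho(a)\,c^\sigma D_\sigma(b)
=\Bigl(\sum_\rho c^\rho D_\rho(a)\Bigr)
\Bigl(\sum_\sigma c^\sigma D_\sigma(b)\Bigr).
$$
Hence $\Fe^C$ satisfies (\ref{leibniz}).
\end{proof}

\begin{statement}{Theorem}\label{main}
{\rm (\cite{FN}, Th.~2.8)} Suppose that $D^1_1,\dots,D^n_1$ generate the
$A$-module $\Der_k(A)$. For every $\GD\in\HS_k(A;m)$ there is a family
$C$ such that ${\G D}_i=F^C_i$ for $1\leq i\leq m$. If
$D^1_1,\dots,D^n_1$ form a basis, there is only one such family.
\end{statement}

\begin{proof}
In (\ref{formula}), the terms with $r=1$ add up to $\sum_d C_{id}D^d_1$.
Let $P_i$ be the sum of the terms with $r\geq 2$. It involves only the
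$C_{ld}$ with $l<i$, since each of its monomials has $r$ factors whose
indices $l$ are positive and add up to $i$. So we have to solve the
triangular system
$$
C_{i1}D^1_1+\cdots+C_{in}D^n_1={\G D}_i-P_i\qquad(1\leq i\leq m).
\eqno(*_i)
$$

Let $1\leq N\leq m$, and suppose that the $C_{ld}$ with $l<N$ are given
and satisfy $(*_i)$ for $i<N$ (for $N=1$ nothing is assumed). Complete
them provisionally by zeros. Proposition \ref{prop} then gives
$\Fe\in\HS_k(A;m)$ with $F_i={\G D}_i$ for $i<N$ and $F_N=P_N$. Subtract
the Leibniz rule for $F_N$ from the one for ${\G D}_N$. The terms with
$r,s<N$ cancel, and so $\delta={\G D}_N-P_N$ satisfies
$$
\delta(ab)=\delta(a)\,b+a\,\delta(b).
$$
Thus the right hand side of $(*_N)$ lies in $\Der_k(A)$. Therefore
$(*_N)$ has a solution $(C_{N1},\dots,C_{Nn})$, and exactly one if the
$D^d_1$ form a basis. The earlier coefficients are left unchanged, so
both assertions follow by induction on $N$, for finite and infinite $m$
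alike.
\end{proof}

\begin{remark}
Let $g:A\to B$ be a map of $k$-algebras, and let $\HS_k(A,B;m)$ be the
set of sequences of $k$-linear maps ${\G D}_i:A\to B$ which satisfy
(\ref{leibniz}) and ${\G D}_0=g$. Such sequences cannot be composed, but
the proofs above hold word for word with $C_{ld}\in B$, with $B_m$ in
place of $A_m$ and with $g\circ D_\mu$ in place of $D_\mu$. Hence, if the
$g\circ D^d_1$ generate the $B$-module $\Der_k(A,B)$, every element of
$\HS_k(A,B;m)$ is given by (\ref{formula}) so modified, and in only one
way if they form a basis.
\end{remark}

\section{Application to coefficient fields}

\num\label{setting} Let $(R,{\G m},k)$ be a noetherian regular local ring
with regular system of parameters $X_1,\dots,X_n$, $n\geq1$. Let
$k_0\subset R$ be a quasi-coefficient field, that is, a subfield over
which $k$ is formally \'etale. The completion $\widehat R$ has a unique
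coefficient field containing $k_0$ (\cite{Mat}, Th.~28.3). We identify it
with $k$, so that $\widehat R=k[[X_1,\dots,X_n]]$.

If $\De\in\HS_{k_0}(R;\infty)$, then
$D_i({\G m}^{r+i})\subset{\G m}^r$, so $\De$ extends by continuity to
$\widehat{\De}\in\HS_{k_0}(\widehat R;\infty)$. The inclusion
$k\to\widehat R[[t]]$ and the map $a\mapsto\sum_i\widehat D_i(a)t^i$ are
$k_0$-algebra homomorphisms which agree modulo $t$. As $k/k_0$ is
formally \'etale, they coincide on $k$. Thus $\widehat D_i(k)=0$ for
$i\geq1$, and $\widehat{\De}\in\HS_k(\widehat R;\infty)$.

We shall use the following part of a theorem of Nomura (\cite{Mat},
Th.~30.6): if $\Der_{k_0}(R)$ is free of rank $n$, then every
$\partial/\partial X_j$ maps $R$ into $R$.

\begin{statement}{Corollary}
{\rm (\cite{FN}, \S 3)} In the setting of \ref{setting}, suppose that
$\De^1,\dots,\De^n\in\HS_{k_0}(R;\infty)$ and that $D^1_1,\dots,D^n_1$
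form a basis of $\Der_{k_0}(R)$. Then $k$ is the common kernel of the
$\widehat D^d_i$, for $1\leq d\leq n$ and $i\geq 1$.
\end{statement}

\begin{proof}
We have seen that $k$ lies in the common kernel. By Nomura's theorem and
continuity, each $\partial/\partial X_j$ is an $R$-linear combination of
the $\widehat D^d_1$, which therefore generate $\Der_k(\widehat R)$. Let
$a$ be in the common kernel. Then $\widehat D_\mu(a)=0$ for all
$\mu\neq0$, and theorem \ref{main} gives ${\G D}_i(a)=0$ for all
$\GD\in\HS_k(\widehat R;\infty)$ and $i\geq1$. Taking for $\GD$ the Taylor
expansion in $X_j$, we find that $a$ is invariant under
$X_j\mapsto X_j+t$. Setting $X_j=0$ in this identity shows that $a$ does
not involve $X_j$. This holds for all $j$, so $a\in k$.
\end{proof}

\end{document}
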